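\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\gI}{\mathfrak g_{\mathcal I}}
\newcommand{\GI}{\mathfrak G_{\mathcal I}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

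\begin{center}
{\Large\bf Counterexamples to adapted formality and to the existence of
star-representations on coisotropic subspaces}

\vspace{6mm}
{\bf Abstract}\\[3mm]
\begin{minipage}{13cm}
Let $C=\R^{n-l}\subset X=\R^n$. The main theorem of Bordemann, Ginot,
Halbout, Herbig and Waldmann (2005) asserts that the multidifferential
operators adapted to $C$ satisfy a Hochschild--Kostant--Rosenberg theorem,
that they form a formal complex for $l\ge2$, and that every Poisson structure
making $C$ coisotropic has a star product adapted to $C$. We give a short
proof of the first assertion and show that the others are false. For each
$l\geq2$ we write down a real analytic Poisson structure on $\R^{2l+1}$ which
makes $\R^{l+1}$ coisotropic and none of whose star products can be
represented on $\R^{l+1}$. The bound $l\ge2$ is sharp. Adapted formality fails
in every codimension $l\geq1$.
\end{minipage}

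\vspace{4mm}
\begin{minipage}{11cm}\footnotesize
{\bf Keywords:} deformation quantization, coisotropic submanifold, formality\\
{\bf AMS Classification:} 53D55, 16E40
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deformation quantization \cite{BFFLS} replaces the algebra $\A=\Cinf(X,\K)$
of a Poisson manifold $(X,P)$, where $\K=\R$ or $\mathbb C$, by a
noncommutative algebra $(\A[[h]],\star)$. A \emph{star product} is an
associative $\K[[h]]$-bilinear product such that
\begin{description}
\item[(i)] $f\star g=fg+\sum_{k\ge1}h^k\mathsf C_k(f,g)$, with
bidifferential operators $\mathsf C_k$;
\item[(ii)] $\mathsf C_1(f,g)-\mathsf C_1(g,f)=P(\dd f,\dd g)$.
\end{description}
One usually also asks that $1$ be the unit. This holds in our existence
statement, and our non-existence statements do not assume it. By Kontsevich's
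theorem \cite{Kon}, every Poisson structure has a star product with unit $1$.

A coisotropic submanifold $C$ is the classical counterpart of a module.
Let $\I$ be its vanishing ideal. A star product is \emph{adapted} to $C$ if
$\I[[h]]$ is a left ideal, so that $\Cinf(C,\K)[[h]]$ becomes a module.
Adapted Poisson structures and adapted star products are governed by
subalgebras $\gI$ of the multivector fields and $\GI$ of the multidifferential
operators, recalled in Section~\ref{SecDef}. For $X=\R^n$ and $C=\R^{n-l}$,
the main theorem of \cite{BGHHW} consists of four assertions:
\begin{description}
\item[(A1)] the cohomology of $\GI$ is $\gI$;
\item[(A2)] for $l\geq2$ there is a $G_\infty$ formality morphism $\gI\to\GI$;
\item[(A3)] for $l\geq2$ there is an $L_\infty$ formality morphism $\gI\to\GI$;
\item[(A4)] every Poisson structure for which $C$ is coisotropic has an
adapted star product.
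\end{description}
As in \cite{BGHHW}, a formality morphism induces an isomorphism in cohomology.
That paper also conjectures formality for $l=1$.

This work began as a search for a simpler proof of (A1)--(A4). No proof of the
full statement can exist, because {\bf (A2), (A3) and (A4) are false}.
We prove the following instead.

\begin{theorem}\label{Main}
Let $X=\R^n$ and $C=\R^{n-l}$.
\begin{enumerate}
\item $H\GI\cong\gI$ for all $n$ and $l$.
\item If $l\leq1$, every Poisson structure on $X$ has a star product adapted
to $C$.
\item If $l\ge2$ and $n=2l+1$, there is a real analytic Poisson structure on
$X$ for which $C$ is coisotropic and which has no star product representable
on $C$. In particular it has no adapted star product.
\item If $l\ge2$ and $n=2l+1$, or if $l\ge1$ and $n=l+2$, there is no
$L_\infty$ quasi-isomorphism $\gI\to\GI$, and hence no $G_\infty$
quasi-isomorphism.
\end{enumerate}
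\end{theorem}

The example in part 3 rests on one observation. Put $x=q^{3/2}$ for $q>0$. The
operators $\partial_q^3$ and $\frac{27}8x\partial_x^3+c\,\partial_x^2$ have the
same principal symbol. Their exponents at the origin, measured in $q$, are
$0,1,2$ for the first and include $0$ and $\frac32$ for the second. So they
are not conjugate by a function, whatever the constant $c$. We choose $C$ so
that a star-representation would produce such a conjugation, up to negligible
terms. The same argument treats all $l\ge2$. It uses no operads and no graph
weights.

Obstructions of this general kind are known. Cattaneo and Felder
\cite{CF1,CF2} found an anomaly in the second cohomology of the conormal Lie
algebroid. Bordemann \cite{Bor} related the representability of a symplectic
star product to the Atiyah--Molino class. The closest result is Willwacher's
\cite{Wil}. For $C$ a point, he gave a Poisson structure $P$ such that
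evaluation at $C$ does not deform to a character of the Kontsevich product of
any formal Poisson structure $P+hP_1+\cdots$ \emph{vanishing at $C$}. He left
open the case of arbitrary corrections $P_k$, so his result does not
contradict (A4). Part 3 excludes all star products. It does so for $C$ of
positive dimension, and we do not settle the case of a point.

Part 1 is the result of \cite{BGHHW}, with a shorter proof. Part 2 combines
Kontsevich's theorem with a result of Gl\"o\ss ner \cite{Glo}, which we
reprove. The case $n=l+2$ of part 4 is independent of part 3. It uses
Groenewold's obstruction \cite{Gro}, following an idea that Dolgushev, Tamarkin
and Tsygan applied to the truncated Hochschild complex \cite[\S6]{DTT}.
Remark~\ref{RemGap} locates a false step in \cite{BGHHW}.

\smallskip
\noindent{\bf Notation.} Functions take values in $\K$. Two star products are
\emph{equivalent} if they are intertwined by a series
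$\mathrm{id}+\sum_{k\geq1}h^kT_k$ of differential operators. The canonical
bracket is $\{a,b\}=\partial_pa\,\partial_qb-\partial_qa\,\partial_pb$.

\section{Multidifferential operators adapted to a submanifold}\label{SecDef}

Write $\K^n=E=E'\oplus E''$ and use coordinates $(x',x'')$ on $X$, with
$C=\{x''=0\}$. Identify $\B=\Cinf(C)$ with the functions of $x'$, so that
$\A=\I\oplus\B$. Let $\g=\A\otimes\Lambda E$ be the multivector fields, with
the Schouten bracket. Let $\G^k$ be the $k$-differential operators on $\A$,
with the Hochschild differential $\mathsf b$ and the Gerstenhaber bracket.

\begin{defi}[\cite{BGHHW}]
Put $\gI^0=\GI^0=\I$. For $k\geq1$, a $k$-vector field belongs to $\gI^k$ if
it maps $\I\times\cdots\times\I$ into $\I$. An operator belongs to $\GI^k$ if
it maps $\A\times\cdots\times\A\times\I$ into $\I$.
\end{defi}

After the usual shift of degree, these are a graded Lie subalgebra of $\g$ and
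a differential graded Lie subalgebra of $\G$. A Poisson structure lies in
$\gI$ exactly when $C$ is coisotropic. A star product is adapted exactly when
all its $\mathsf C_k$ lie in $\GI$.

\begin{defi}
A star product is \emph{representable} on $C$ if there is a
$\K[[h]]$-bilinear action of it on $\B[[h]]$ of the form
\[
a\bullet\psi=a|_C\,\psi+\sum_{k\ge1}h^k\rho_k(a,\psi),
\]
where the $\rho_k:\A\times\B\to\B$ are bidifferential operators.
\end{defi}

An adapted product is representable, by $a\bullet\psi=(a\star\psi)|_C$.
Representability is invariant under equivalence. If $1$ is the unit of
$\star$, it acts as an idempotent congruent to the identity modulo $h$, and
hence as the identity.

\section{The Hochschild--Kostant--Rosenberg theorem}

Let $\Omega^k=(\mathsf SE)^{\otimes k}$ be the $k$-differential operators with
constant coefficients. Then $\G=\A\otimes\Omega$, and $\mathsf b$ acts on the
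second factor only. Let $\pi:\Omega\to\Lambda E$ be given by alternating an
operator over linear functions and evaluating at $0$. It vanishes on
coboundaries. Extend it $\A$-linearly to $\pi:\G\to\g$.

\begin{theorem}\label{HKR}
The maps $\pi:\G\to\g$ and $\pi:\GI\to\gI$ are quasi-isomorphisms.
\end{theorem}

\begin{proof}
Put $\Omega'^0=0$ and $\Omega'^k=(\mathsf SE)^{\otimes(k-1)}\otimes\mathsf SE'$
for $k\ge1$. Let $\mathfrak a\subset\Lambda E$ be the ideal generated by $E'$.
Testing on polynomials at the points of $C$ gives
\[
\GI=(\I\otimes\Omega)\oplus(\B\otimes\Omega'),\qquad
\gI=(\I\otimes\Lambda E)\oplus(\B\otimes\mathfrak a).
\]
It therefore suffices to treat $\pi:\Omega\to\Lambda E$ and
$\pi:\Omega'\to\mathfrak a$.

Let $\mathsf R=\K[x',x'']$ and $\mathsf J=(x'')$. Evaluation at $0$ identifies
$\Omega$ with the graded dual of the bar complex $(\mathsf R^{\otimes k})_k$,
which computes $\Tor^{\mathsf R}(\K,\K)$. The quotient $\Omega/\Omega'$ is
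dual to the subcomplex formed by $\K$ in degree $0$ and by
$\mathsf R^{\otimes(k-1)}\otimes\mathsf J$ in degree $k\ge1$. The homology of
this subcomplex is $\K$ in degree $0$, and in degree $k\ge1$ it is
\[
\Tor^{\mathsf R}_{k-1}(\K,\mathsf J)\cong
\Tor^{\mathsf R}_k(\K,\mathsf R/\mathsf J).
\]
The Koszul resolutions of $\K$ and $\mathsf R/\mathsf J$ now give
\[
\dim H^k(\Omega)=\binom nk,\qquad \dim H^k(\Omega/\Omega')=\binom lk .
\]
The maps $\Omega\to\Lambda E$ and
$\Omega/\Omega'\to\Lambda E/\mathfrak a=\Lambda E''$ are onto in cohomology,
because $E^{\otimes k}$ consists of cocycles. By dimension they are
quasi-isomorphisms. The five lemma gives the same for $\Omega'\to\mathfrak a$.
\end{proof}

This proves part 1 of Theorem~\ref{Main}. We shall use the classical fact that
$\pi$ takes the bracket of $H\G$ to the Schouten bracket \cite[\S4.6]{Kon}.
The same then holds for $H\GI\subset H\G$.

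\section{Formality and adapted star products}

\subsection{From formality to star products}\label{SubFormal}

Suppose that $\Phi=(\Phi_k)_{k\ge1}$ is an $L_\infty$ quasi-isomorphism
$\gI\to\GI$. Then $\pi\Phi_1$ is an automorphism of the graded Lie algebra
$\gI$. Composing with its inverse, we may assume $\pi\Phi_1=\mathrm{id}$.
An $L_\infty$ morphism preserves Maurer--Cartan elements. Hence, for a Poisson
structure $P\in\gI^2$ and the pointwise product $\mu$,
\begin{equation}\label{MC}
\star=\mu+\sum_{k\geq1}\frac{h^k}{k!}\Phi_k(P,\dots,P)
\end{equation}
is an adapted star product for $P$.

The $G_\infty$ structures in (A2) extend these Lie structures, and a
$G_\infty$ quasi-isomorphism restricts to an $L_\infty$ quasi-isomorphism.
So, for each pair $(n,l)$ with $l\geq2$, (A2) implies (A3) and (A3) implies
(A4).

\subsection{Codimension at most one}

\begin{prop}[\cite{Glo,Bor}]\label{Codim1}
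If $l\le1$, every star product with unit $1$ is equivalent to an adapted star
product with unit $1$.
\end{prop}

\begin{proof}
For $l=0$ we have $\I=0$. For $l=1$ put $z=x''$, and write
$f\star z=zf+\sum_{j\ge1}h^jr_j(f)$. We look for $T=\sum h^kT_k$, with
$T_0=\mathrm{id}$, such that $T(zf)=T(f)\star z$. This means
\[
[T_k,z]=\sum_{j=1}^kr_jT_{k-j}\qquad(k\geq1).
\]
Since $[\partial_z^{m+1},z]=(m+1)\partial_z^m$, these equations can be solved
successively by differential operators with $T_k(1)=0$. Then $Tz=z$, and the
product $f\star'g=T^{-1}(Tf\star Tg)$ satisfies $f\star'z=zf$. Thus
$\I[[h]]=\A[[h]]\star'z$ is a left ideal.
\end{proof}

With Kontsevich's existence theorem, this proves part 2.

\subsection{Uniqueness for the canonical bracket}

The following lemma is standard; see \cite{GR} for the symplectic case.

\begin{lemma}\label{Unique}
Let $P$ be the canonical Poisson structure on $T^*\R^m$, or on
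$T^*\R^m\times\R$ with the last coordinate $t$ central. Any two star products
for $P$ are equivalent.
\end{lemma}

\begin{proof}
Suppose that the products agree modulo $h^k$. Their difference at order $k$
is a Hochschild cocycle. By Theorem~\ref{HKR} it equals
$\frac12\beta+\mathsf bT$ for a bivector field $\beta$ and a differential
operator $T$. If $k=1$, then $\beta=0$ by (ii).

If $k\geq2$, comparing the Jacobi identities of the two commutators at order
$h^{k+1}$ gives $[P,\beta]=0$. The complex $(\g,[P,\cdot])$ is the de Rham
complex of $T^*\R^m$, in the second case with parameter $t$ and tensored with
the exterior algebra on $\partial_t$. It is exact in degree $2$, so
$\beta=L_YP$ for a vector field $Y$. The equivalence $\exp(\pm h^{k-1}Y)$
changes nothing below order $k$ and changes $\mathsf C_k$ by
$\pm L_Y\mathsf C_1$. We may therefore assume $\beta=0$.

An equivalence $\mathrm{id}\pm h^kT$ now removes the remaining coboundary.
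The successive equivalences converge $h$-adically.
\end{proof}

\section{Calculation of the obstruction}\label{SecObs}

We define the example, reduce its representability to an equation in one
variable, and show that this equation has no solution.

\subsection{The example}

Fix $l\ge2$. Let $Q=\R^l$, with coordinates $(v,y,w_1,\dots,w_{l-2})$.
Let $X=T^*Q\times\R$ carry the canonical Poisson structure $P$, the last
coordinate $t$ being central. The form
\[
\theta=(3-5v)\,\dd v+v(1-v)\,\dd y
\]
vanishes nowhere. Together with $v(v-1)\,\dd v+(3-5v)\,\dd y$ and the
$\dd w_i$, it forms a global coframe. Denote the fibre coordinates for this
coframe by $\eta,\zeta_2,\dots,\zeta_l$, with $\eta$ the coefficient of
$\theta$. Define
\begin{equation}\label{DefC}
C=\{\zeta_2=\dots=\zeta_l=0,\ t=g\},\qquad g=27(1-v)\,e^{-y}\eta^3 .
\end{equation}
The functions $(v,y,w,\eta;\ \zeta_2,\dots,\zeta_l,t-g)$ are global analytic
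coordinates on $X$. They identify $(X,C)$ with $(\R^{2l+1},\R^{l+1})$.

We cover $Q$ by two charts:
\begin{align*}
Q_L&=\{v<1\}: & s&=(1-v)^{2/3}e^{y/3}, & q&=vs,\\
Q_R&=\{v>0\}: & r&=v^{3/2}e^{y/2}, & x&=(1-v)r .
\end{align*}
The map $(q,s,w)$ is a diffeomorphism of $Q_L$ onto $\{s>\max(0,q)\}$, and
$(x,r,w)$ is a diffeomorphism of $Q_R$ onto $\{r>\max(0,x)\}$. The overlap is
$\{q>0\}$ in the first chart and $\{x>0\}$ in the second. On it,
\[
x=q^{3/2}.
\]
Differentiating gives
\[
\dd q=\tfrac13(1-v)^{-1/3}e^{y/3}\,\theta,\qquad
\dd x=\tfrac12v^{1/2}e^{y/2}\,\theta .
\]
So $\ker\theta$ is tangent to a foliation whose leaves are the level sets of
$q$ and of $x$. Its leaf space consists of two lines glued along a half-line,
a familiar phenomenon for foliations of the plane \cite{HR}.

Let $p$ and $\xi$ be the momenta of $q$ and $x$ in the two charts. On $C$ we
have $\eta\theta=p\,\dd q$ over $Q_L$ and $\eta\theta=\xi\,\dd x$ over $Q_R$.
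Consequently
\begin{equation}\label{gCharts}
g=p^3\ \text{ over }Q_L,\qquad g=\tfrac{27}8\,x\xi^3\ \text{ over }Q_R .
\end{equation}
Over $Q_L$, the submanifold $C$ is defined by $t-p^3$ and the momenta of
$s,w$. These functions Poisson commute. The same argument applies over $Q_R$,
so $C$ is coisotropic.

\subsection{Reduction to one variable}

For a manifold $V$ put
\[
\D(V)=\prod_{d\ge0}h^d\,\mathrm{Diff}^{\le d}(V),
\]
with composition as product. This algebra is defined without coordinates.
In coordinates $z_i$, put $p_i=h\partial_{z_i}$ and write the $p_i$ on the
right. Then $\D(V)$ becomes $\Cinf(V)[[p_i,h]]$ with the product
\begin{equation}\label{Std}
a\star b=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\,
\partial_p^\alpha a\;\partial_z^\alpha b .
\end{equation}
An element of $\D(V)/h\D(V)$ is a Taylor series along the zero section of
$T^*V$.

\begin{prop}\label{Reduction}
Suppose that some star product for $P$ is representable on $C$. Then there
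are $K_L\in\D(\R_q)$, $K_R\in\D(\R_x)$ and $U\in\D(]0,\infty[)$, with $U$
invertible modulo $h$, such that
\[
K_L\equiv(h\partial_q)^3,\qquad
K_R\equiv\tfrac{27}8\,x(h\partial_x)^3\pmod h
\]
and
\begin{equation}\label{Conj}
K_R\star U=U\star K_L\qquad\text{for }x=q^{3/2}>0 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{Unique}, we may assume that the star product is given by
(\ref{Std}) in the coordinates $(v,y,w)$, with $t$ central. The representation
is bidifferential, so it restricts to open sets and passes to Taylor series
along $\eta=0$. Hence, for every open $V\subset Q$, the space
\[
\N(V)=\Cinf(V)[[\eta,h]]
\]
is a $\D(V)$-module, and $t$ acts on it as a module endomorphism. Modulo $h$,
an element of $\D(V)$ acts by multiplication by the value of its symbol at
$\eta\theta$, and $t$ acts by multiplication by $g$. Call $\omega\in\N(V)$ a
\emph{generator} if its class in $\Cinf(V)[[\eta]]$ is invertible. Let
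$\Z(V)\subset\N(V)$ be the joint kernel of the elements $hY$, where $Y$ runs
over the vector fields tangent to the foliation. It is stable under $t$.

\smallskip
{\bf 1. A generator in $\Z(Q_L)$.}
Write $s_1,\dots,s_{l-1}$ for $s,w$. Let
$\mathcal E=\Cinf(Q_L)[[p,h]]\subset\D(Q_L)$ be the subalgebra of series
containing no $h\partial_{s_i}$. For a generator $\omega$, the map
$a\mapsto a\bullet\omega$ from $\mathcal E$ to $\N(Q_L)$ is bijective,
because it is bijective modulo $h$.

The element $h\partial_{s_i}$ acts as zero modulo $h$, so it acts as
$h\nabla_i$ for some operator $\nabla_i$. The $\nabla_i$ commute, their joint
kernel is $\Z(Q_L)$, and
\begin{equation}\label{Leibniz}
\nabla_i(a\bullet\psi)=(\partial_{s_i}a)\bullet\psi+a\bullet\nabla_i\psi
\qquad(a\in\mathcal E).
\end{equation}
Suppose that $\nabla_i\omega=h^k\gamma_i\bullet\omega$ with
$\gamma_i\in\mathcal E$. For $k=0$ this holds for any generator.
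Since the $\nabla_i$ commute,
\[
\partial_{s_i}\gamma_j\equiv\partial_{s_j}\gamma_i\pmod h .
\]
The fibres of $q$ are convex in the chart and have the smooth section
$s=1+q^2$, $w=0$. The Poincar\'e lemma therefore gives
$\chi\in\Cinf(Q_L)[[p]]$ with $\partial_{s_i}\chi\equiv\gamma_i\pmod h$.
Replace $\omega$ by $e^{-h^k\chi}\bullet\omega$, using the pointwise
exponential. By (\ref{Leibniz}), this raises $k$ by one. In the limit we
obtain a generator $\omega_L\in\Z(Q_L)$.

\smallskip
{\bf 2. The elements $K_L$ and $K_R$.}
By (\ref{Leibniz}), $a\bullet\omega_L$ belongs to $\Z(Q_L)$ exactly when $a$
is independent of the $s_i$, that is, when $a\in\D(\R_q)$. Thus
$t\bullet\omega_L=K_L\bullet\omega_L$ for a unique $K_L\in\D(\R_q)$.
The other chart gives in the same way a generator $\omega_R\in\Z(Q_R)$ and
$K_R\in\D(\R_x)$ with $t\bullet\omega_R=K_R\bullet\omega_R$. The classes of
$K_L$ and $K_R$ modulo $h$ are given by (\ref{gCharts}).

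\smallskip
{\bf 3. The overlap.}
On $V=Q_L\cap Q_R$, the argument of step 2 shows that
$a\mapsto a\bullet\omega_L$ is a bijection $\D(]0,\infty[)\to\Z(V)$.

Both charts define the same action of $\D(]0,\infty[)$ on $\Z(V)$. Indeed, the
two lifts to $V$ of an operator of order $\le d$ on $]0,\infty[$ agree on
functions of $q$. So they differ by $\sum_iD_i\partial_{s_i}$ with $D_i$ of
order $\le d-1$. The two lifts of an element of $\D(]0,\infty[)$ therefore
differ by an element of $\sum_i\D(V)\,h\partial_{s_i}$, which kills $\Z(V)$.

Write $\omega_R=U\bullet\omega_L$. Then $U$ is invertible modulo $h$, and
\[
(K_R\star U)\bullet\omega_L=t\bullet\omega_R
=U\bullet(t\bullet\omega_L)=(U\star K_L)\bullet\omega_L .
\]
This proves (\ref{Conj}).
\end{proof}

\subsection{Non-vanishing of the obstruction}

\begin{theorem}\label{NoSolution}
There are no $K_L$, $K_R$, $U$ with the properties listed in
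Proposition~\ref{Reduction}.
\end{theorem}

\begin{proof}
Suppose that they exist. We work in the coordinate $q\in\,]0,1]$, with
$p=h\partial_q$, and let $q\to0$. For $m\in\R$, let $F^m$ be the space of
series $\sum a_{jk}(q)h^jp^k$ such that
\[
\partial_q^{\,i}a_{jk}=O(q^{m-2j-k-i})\qquad\text{for all }i,j,k\geq0 .
\]
The implied constants may depend on $i,j,k$. In other words, $q$ and $p$ have
weight $1$ and $h$ has weight $2$. The spaces $F^m$ decrease as $m$ increases,
and $\partial_q,\partial_p$ map $F^m$ to $F^{m-1}$. Both the pointwise product
and $\star$ map $F^m\times F^{m'}$ to $F^{m+m'}$. Functions which are smooth
up to $0$ in $q$, or in $x$, lie in $F^0$. Finally,
\[
x\in F^{3/2},\qquad h\partial_x=\tfrac23q^{-1/2}p\in F^{1/2}.
\]

{\bf 1. The leading terms of $K_L$ and $K_R$.}
Write
\[
K_L=p^3+\sum_{j\geq1,\,k\geq0}a_{jk}(q)h^jp^k,\qquad
K_R=\tfrac{27}8x(h\partial_x)^3
+\sum_{j\geq1,\,k\geq0}b_{jk}(x)h^j(h\partial_x)^k .
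\]
All the coefficients are smooth at $0$. Hence every term of these sums lies in
$F^{7/2}$, except possibly those with coefficients
$a_{10},a_{11},b_{10},b_{11},b_{12}$.

Expand in $h$, with coefficients depending on $(q,p)$:
\[
K_L=p^3+hA_L+\cdots,\qquad K_R=p^3+hA_R+\cdots,\qquad U=\sum_jh^jU_j .
\]
At order $h$, equation (\ref{Conj}) reads
\begin{equation}\label{First}
3p^2\,\partial_qU_0=(A_L-A_R)\,U_0 .
\end{equation}
Since $U_0$ is invertible, $p^2$ divides $A_L-A_R$. The term
$\frac{27}8x(h\partial_x)^3$ contributes to $A_R$ only a multiple of $p^2/q$.
Therefore
\[
a_{10}(q)=b_{10}(x),\qquad a_{11}(q)=\tfrac23q^{-1/2}\,b_{11}(x).
\]
Subtracting the same constant multiple of $h$ from $K_L$ and $K_R$, we may
assume $b_{10}(0)=0$. As $a_{11}$ is bounded, $b_{11}(0)=0$. Thus
$a_{10}\in F^{3/2}$ and $a_{11}\in F^1$, and the first four exceptional terms
also lie in $F^{7/2}$. With $c=b_{12}(0)$, we obtain
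\begin{equation}\label{Leading}
K_L\equiv L:=h^3\partial_q^3,\qquad
K_R\equiv R:=h^3\big(\tfrac{27}8x\partial_x^3+c\,\partial_x^2\big)
\pmod{F^{7/2}} .
\end{equation}
In particular $K_L,K_R\in F^3$ and $A_L,A_R\in F^1$.

\smallskip
{\bf 2. The growth of $U$.}
Let $u(q)=U_0(q,0)$, a function without zeros. We claim that $U\in uF^0$.
We use repeatedly the fact that $f'=O(q^{-\nu-1})$, with $\nu>0$, implies
$f=O(q^{-\nu})$.

By (\ref{First}), $\partial_qU_0=BU_0$, where $B=(A_L-A_R)/3p^2\in F^{-1}$.
Hence $u'/u=B(q,0)\in F^{-1}$. It follows that $\partial_q$ maps $uF^m$ to
$uF^{m-1}$. So $\star$-multiplication by $F^{m'}$, on either side, maps $uF^m$
to $uF^{m+m'}$. Next, write $U_0=ue^\chi$ with
$\chi=\sum_{k\ge1}\chi_k(q)p^k$. Then $\chi_k'$ is the coefficient of $p^k$
in $B$. Integrating gives $\chi\in F^0$, and so $(U_0/u)^{\pm1}\in F^0$.

Now let $j\geq1$, and suppose that $U_{<j}=\sum_{i<j}h^iU_i$ lies in $uF^0$.
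Then $K_R\star U_{<j}-U_{<j}\star K_L$ lies in $uF^3$, so its coefficient of
$h^{j+1}$ lies in $uF^{1-2j}$. By (\ref{Conj}), this coefficient is the
negative of
\[
3p^2\partial_qU_j+(A_R-A_L)U_j=3p^2\,U_0\,\partial_q(U_j/U_0).
\]
Hence $\partial_q(U_j/U_0)\in F^{-1-2j}$. Integrating gives
$U_j/U_0\in F^{-2j}$, that is, $h^jU_j\in uF^0$. The claim follows by
induction.

\smallskip
{\bf 3. Comparison of exponents.}
By (\ref{Conj}), (\ref{Leading}) and step 2,
\[
R\star U-U\star L\in uF^{7/2}.
\]
The product $\star$ respects the total degree in $(p,h)$. For this degree, $L$
and $R$ are homogeneous of degree $3$, and the part of $U$ of degree $0$ is
$u$. Taking the part of degree $3$ gives
\begin{equation}\label{Gauge}
u^{-1}\star R\star u-L\in F^{7/2}.
\end{equation}
Put $\delta=q\partial_q=\frac32x\partial_x$, $\gamma=qu'/u$ and
$\kappa=3-\frac49c$. Since $q^3=x^2$,
\[
q^3L=h^3\,\delta(\delta-1)(\delta-2),\qquad
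q^3R=h^3\,\delta(\delta-\tfrac32)(\delta-\kappa).
\]
Moreover $u^{-1}\circ\delta\circ u=\delta+\gamma$. Thus (\ref{Gauge}) is an
identity of differential operators
\[
(\delta+\gamma)(\delta+\gamma-\tfrac32)(\delta+\gamma-\kappa)
=\delta(\delta-1)(\delta-2)+\sum_{k=0}^2\varepsilon_k(q)\,\delta^k,
\qquad\varepsilon_k\in F^{1/2}.
\]
The coefficient of $\delta^2$ gives $3\gamma-\frac32-\kappa=-3+\varepsilon_2$.
So $\gamma$ tends to a constant $\gamma_0$ as $q\to0$, and all its
$\delta$-derivatives tend to $0$. Passing to the limit in each coefficient, we
obtain the polynomial identity
\[
(\lambda+\gamma_0)(\lambda+\gamma_0-\tfrac32)(\lambda+\gamma_0-\kappa)
=\lambda(\lambda-1)(\lambda-2).
\]
The left side has two roots that differ by $\frac32$. The roots of the right
side are integers. This is a contradiction.
\end{proof}

Proposition~\ref{Reduction} and Theorem~\ref{NoSolution} prove part 3 of
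Theorem~\ref{Main}. By Section~\ref{SubFormal}, they also prove part 4 for
$n=2l+1$. In particular, (A2), (A3) and (A4) are all false.

\begin{rem}\label{RemGap}
In \cite[\S4]{BGHHW}, with $\g_+=\K\oplus\gI$, the module of K\"ahler
differentials $\g\otimes_{\g_+}\Omega^1_{\g_+}$ is identified with the kernel
of $\Omega^1_\g\to\Omega^1_{\g/\gI}$. This already fails for
$C=\{0\}\subset\R^2$. Writing $y_1,y_2$ for the odd generators of $\g$, the
kernel is generated by the six elements $\dd x_i$ and $x_i\,\dd y_j$. But
tensoring the first module over $\g$ with $\K$ gives $\gI/(\gI\wedge\gI)$,
which has dimension $8$. The identification was obtained by computing the
Andr\'e--Quillen homology of $\g$ over $\g_+$ from the relative Hochschild
complex, a method which presupposes flatness.
\end{rem}

\section{A second obstruction to formality}

It remains to prove part 4 for $n=l+2$. This includes the case $l=1$
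conjectured in \cite{BGHHW}. Let $C=\R^2$ have coordinates $(q,p)$, let
$z_1,\dots,z_l$ be the normal coordinates, and let $P$ be the canonical
bracket in $(q,p)$. For a polynomial $a(q,p)$ put $X_a=\{a,\cdot\}$.

The first lemma is a form of Groenewold's theorem \cite{Gro}.

\begin{lemma}\label{Groenewold}
No star product for the canonical bracket on $\R^2$ admits
$\K[[h]]$-linear derivations $D_a=X_a+O(h)$, linear in the polynomial $a$ and
zero for constant $a$, with $[D_a,D_b]=D_{\{a,b\}}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Unique} we may take the Moyal product. Put
$\{a,b\}_h=h^{-1}[a,b]_\star$, and write $\equiv$ for equality modulo
$\K[[h]]$. The leading term of a derivation is a symplectic vector field,
hence a Hamiltonian one. Order by order, we get $D_a=\{\hat a,\cdot\}_h$ with
$\hat a=a+O(h)$, and then $\{\hat a,\hat b\}_h\equiv\widehat{\{a,b\}}$.

In particular $\{\hat p,\hat q\}_h=\lambda\in1+h\K[[h]]$. If
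$(\hat q,\hat p/\lambda)$ equals $(q,p)+h^k(\alpha,\beta)$, then
$\alpha\partial_q+\beta\partial_p$ is Hamiltonian modulo $h$. An automorphism
$\exp(h^k\{\chi,\cdot\}_h)$ then removes this term modulo $h^{k+1}$. So we may
assume $\hat q=q$ and $\hat p=\lambda p$. The brackets with $\hat q$ and
$\hat p$ show that $\widehat{qp}-qp$ is affine. After a translation by $O(h)$,
we have $\widehat{qp}\equiv qp$.

Recall that $\{a,\cdot\}_h=\{a,\cdot\}$ for quadratic $a$. For $k\ge2$, the
element $f=\widehat{q^k}$ satisfies
\[
\partial_pf\equiv0,\qquad (q\partial_q-p\partial_p)f\equiv kf .
\]
Hence $\widehat{q^k}\equiv c_kq^k$ with $c_k\in1+h\K[[h]]$. The same holds for
$p^k$. Applying $\{\widehat{p^2},\cdot\}_h$ three times to $\widehat{q^6}$
shows that $\widehat{q^3p^3}$ is a multiple of $q^3p^3$ modulo constants.
Since $\{p^4,q^4\}=16q^3p^3$, the same must be true of
\[
\{p^4,q^4\}_h=16q^3p^3+24h^2qp ,
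\]
which is false.
\end{proof}

\begin{theorem}
For $l\geq1$ and $n=l+2$ there is no $L_\infty$ quasi-isomorphism
$\gI\to\GI$.
\end{theorem}

\begin{proof}
Let $\Phi$ be one, normalized as in Section~\ref{SubFormal}, and let $\star$
be given by (\ref{MC}). Put $A=\A[[h]]$ and $J=\I[[h]]=\sum_jA\star z_j$.
Define
\[
D_a=\sum_{k\geq0}\frac{h^k}{k!}\Phi_{k+1}(P,\dots,P,X_a),\qquad
u_{ab}=\sum_{k\geq0}\frac{h^k}{k!}\Phi_{k+2}(P,\dots,P,X_a,X_b).
\]
Then $D_a=X_a+O(h)$ preserves $J$, and $u_{ab}\in\GI^0[[h]]=J$. Since
$[P,X_a]=0$, the first two identities of the $L_\infty$ morphism $\Phi$
twisted by $hP$ say that $D_a$ is a derivation of $\star$ and that
\begin{equation}\label{Defect}
[D_a,D_b]-D_{\{a,b\}}=\pm[u_{ab},\cdot]_\star .
\end{equation}

We show that $J$ is a two-sided ideal. Suppose that
$[J,A]_\star\subset J+h^kA$, which is true for $k=1$. For $f\in\A$, let
$V_j(f)$ be the coefficient of $h^k$ in $[z_j,f]_\star|_C$. The Leibniz rule
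for $[z_j,\cdot]_\star$, together with
$[z_j,f]_\star\in hJ+h^kA$ and $hJ\star A\subset J+h^{k+1}A$, shows that
$V_j:\A\to\B$ is a derivation. It vanishes on $\I$, because $J$ is a left
ideal containing $z_j$. So $V_j$ is a vector field on $C$.

Apply $D_a$ to $[z_j,f]_\star$. Since $D_az_j\in hJ$, we obtain
$X_aV_j=V_jX_a$. A vector field on $\R^2$ commuting with $X_q$, $X_p$ and
$X_{qp}$ is zero. Hence $[z_j,A]_\star\subset J+h^{k+1}A$. As the $z_j$
generate the left ideal $J$, it follows that
$[J,A]_\star\subset J+h^{k+1}A$. By induction, $J$ is two-sided.

The quotient $A/J=\B[[h]]$ thus carries a star product for the canonical
bracket on $\R^2$, and the $D_a$ descend to it. The right side of
(\ref{Defect}) vanishes on the quotient. This contradicts
Lemma~\ref{Groenewold}.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\begin{thebibliography}{99}

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz,
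D.~Sternheimer, \emph{Deformation theory and quantization I, II},
Ann. Physics 111 (1978), 61--151.

\bibitem{Bor} M.~Bordemann, \emph{(Bi)modules, morphismes et r\'eduction des
star-produits: le cas symplectique, feuilletages et obstructions},
arXiv:math/0403334.

\bibitem{BGHHW} M.~Bordemann, G.~Ginot, G.~Halbout, H.-C.~Herbig, S.~Waldmann,
\emph{Formalit\'e $G_\infty$ adapt\'ee et star-repr\'esentations sur des
sous-vari\'et\'es co\"{\i}sotropes}, arXiv:math/0504276.

\bibitem{CF1} A.~S.~Cattaneo, G.~Felder, \emph{Coisotropic submanifolds in
Poisson geometry and branes in the Poisson sigma model},
Lett. Math. Phys. 69 (2004), 157--175.

\bibitem{CF2} A.~S.~Cattaneo, G.~Felder, \emph{Relative formality theorem and
quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007), 521--548.

\bibitem{DTT} V.~A.~Dolgushev, D.~E.~Tamarkin, B.~L.~Tsygan, \emph{Formality
theorems for Hochschild complexes and their applications}, arXiv:0901.0069.

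\bibitem{Glo} P.~Gl\"o\ss ner, \emph{Star product reduction for coisotropic
submanifolds of codimension 1}, preprint, 1998.

\bibitem{Gro} H.~J.~Groenewold, \emph{On the principles of elementary quantum
mechanics}, Physica 12 (1946), 405--460.

\bibitem{GR} S.~Gutt, J.~Rawnsley, \emph{Equivalence of star products on a
symplectic manifold}, J. Geom. Phys. 29 (1999), 347--392.

\bibitem{HR} A.~Haefliger, G.~Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a
une dimension et structures feuillet\'ees du plan},
Enseign. Math. 3 (1957), 107--125.

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{Wil} T.~Willwacher, \emph{A counterexample to the quantizability of
modules}, Lett. Math. Phys. 81 (2007), 265--280; arXiv:0706.0970.

\end{thebibliography}

\end{document}
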